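\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\B{{\mathfrak B}}
\def\m{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}

\begin{document}

\title[Tamagawa numbers in wildly ramified towers]{Formal groups and Tamagawa numbers of abelian varieties in wildly ramified towers}
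\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betts and Dokchitser showed that in a tower of $p$-adic fields the Tamagawa number of a semistable abelian variety is eventually $Ce^r$, where $e$ is the ramification degree and $r$ the split toric dimension. This is false for general reduction. We prove that in $p$-adic Lie towers it holds for every abelian variety once $C$ is replaced by a periodic function of $\ord_pe$, and we give a sharp bound for the period. The fluctuation comes from the local-local part of the formal group. If wild inertia acts trivially on its special fibre, then $C$ is constant in every tower. We also extend the exact formula for totally ramified extensions to potentially ordinary abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a finite extension $K$ of $\Q_p$. This article is about the Tamagawa numbers $c_{A/L}$ as $L$ runs over the finite extensions of $K$. Write $e$ for the ramification degree of $L/K$. Write $r$ for the split toric dimension of $A/L$, that is, the dimension of the largest split torus in the special fibre of its N\'eron model.

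For semistable $A$, Betts and Dokchitser \cite[\S1.2]{BD} give an exact formula for $c_{A/L}$ in totally ramified extensions and deduce that $c_{A/L}/e^r$ is eventually constant in every tower. They point out that semistability cannot be dropped: in the cyclotomic $\Z_3$-extension of $\Q_3$, the elliptic curve 243a1 has Tamagawa numbers $1$ and $3$ infinitely often \cite[Remark 5.4]{DD}. Our aim is to find the law that replaces theirs for arbitrary reduction. No polarisation is needed unless one is mentioned.

\subsection{Tamagawa numbers in towers}

Given an algebraic extension $L_\infty/K$, a statement holds \emph{for large $L$} if it holds for all finite subextensions $L$ that contain some fixed one. The number $r$ is constant for large $L$. The first theorem covers all $\Z_p$-extensions and, more generally, the $p$-adic Lie towers of Iwasawa theory.

\begin{theorem}\label{thm:periodic}
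Let $A/K$ be any abelian variety, $K'/K$ a finite Galois extension over which $A$ is semistable, and $f$ the residue degree of $K'/\Q_p$. Suppose that $L_\infty$ lies in a Galois extension of $K$ whose group is a $p$-adic Lie group or, more generally, that $L_\infty/K$ is arithmetically profinite (Definition \ref{def:apf}). Then there are $C_j\in\Q_{>0}$, indexed by $j\in\Z/f\Z$, such that for large $L$
$$
 c_{A/L}=C_{\ord_p e}\cdot e^r .
$$
The ratios $C_i/C_j$ are powers of $p$. For every $p$ and $f$ there is an example, with $L_\infty/K$ the cyclotomic $\Z_p$-extension, in which $j\mapsto C_j$ has least period $f$.
\end{theorem}

This is proved in \S\ref{ss:growth} and Example \ref{ex:period}. The other local term in the Birch--Swinnerton-Dyer formula, the valuation of the N\'eron differential, is likewise linear in $e$ up to a periodic term (Proposition \ref{prop:differential}).

The source of the fluctuation can be located precisely. Let $F$ be the quotient of the formal group of $A/K'$ by its largest subgroup of multiplicative type. Its special fibre $F_0$ is the local-local part of the reduction, with slopes strictly between $0$ and $1$, and the inertia group of $K'/K$ acts on $F_0$. We call $A$ \emph{potentially ordinary} if $F=0$; this includes potentially multiplicative reduction. In Definition \ref{def:sigma} we attach to $F$ a Tamagawa number $s_L$, which is a power of $p$.

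\begin{theorem}\label{thm:towers}
Let $A/K$ be any abelian variety and $L_\infty/K$ any algebraic extension.

(i) The prime-to-$p$ part of $c_{A/L}/e^r$ is constant for large $L$.

(ii) If wild inertia acts trivially on $F_0$, then $c_{A/L}=C\cdot e^r$ for large $L$, with $C$ constant.

(iii) If $L_\infty/K$ is deeply ramified, then $c_{A/L}=C\cdot s_L\cdot e^r$ for large $L$, with $C$ constant.
\end{theorem}

This follows from Theorem \ref{thm:reduction}. Part (ii) applies to all potentially ordinary abelian varieties, and to all that become semistable over a tame extension. For elliptic curves its hypothesis is also necessary for the conclusion to hold in every tower (Proposition \ref{prop:elliptic}). Some condition on the tower is needed in Theorem \ref{thm:periodic}: Example \ref{ex:arbitrary} gives totally ramified towers with steps of degree $p$ in which the Tamagawa numbers follow any prescribed pattern of two values.

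\begin{remark}
In higher dimension the hypothesis of (ii) is not necessary. The Weil restriction, along a wildly ramified extension, of an elliptic curve with good supersingular reduction has all its Tamagawa numbers equal to $1$. We do not determine exactly which abelian varieties satisfy the conclusion of (ii) in every tower.
\end{remark}

\subsection{Totally ramified extensions}

Let $K_A$ be the smallest extension of $K^{nr}$ over which $A$ is semistable. For semistable $A$, an extension of $K$ is linearly disjoint from $K_A$ exactly when it is totally ramified, and the next theorem is then the formula of \cite{BD}.

\begin{theorem}\label{thm:exact}
Suppose that $A$ is potentially ordinary, or that $K_A/K$ is tamely ramified. There is a finite abelian group $\B$ such that
$$
 c_{A/L}=|\B[e]|\cdot c_{A/K}\cdot e^r
$$
for every extension $L/K$ of degree $e$ that is linearly disjoint from $K_A$. If $A$ is principally polarised, then $\B$ has a perfect antisymmetric pairing. In that case, up to rational squares, $c_{A/L}$ is $c_{A/K}e^r$ for odd $e$ and $c_{A/K}|\B|e^r$ for even $e$.
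\end{theorem}

The proof is in \S\ref{ss:exact}. Example \ref{ex:period} shows that there is no such formula for general $A$.

\begin{remark}
Besides \cite{BD}, the closest earlier work is \cite[\S5]{DD}, on quotients of Tamagawa numbers of isogenous varieties in towers, and that of Halle and Nicaise \cite{HN1,HN2}. The latter determine the growth of the geometric component group in \emph{tame} extensions, for tamely ramified or potentially multiplicative abelian varieties and for Jacobians.

We use several known ideas. The component group is viewed as $\pi_0$ of a proalgebraic group, as in \cite{Su}, and is filtered by means of the uniformisation, as in \cite{BX}. The principle that N\'eron models depend only on a truncation of the splitting field is due to Chai and Yu \cite{CY,Ch}. Truncations of different layers are compared by the congruences behind the field of norms of Fontaine and Wintenberger \cite{Wi}.
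\end{remark}

\subsection{Notation}

We fix $A/K$ and a finite Galois extension $K'/K$ over which $A$ is semistable, with uniformiser $\pi'$ and residue field $k'=\F_{p^f}$. For a finite extension $L/K$ with residue field $k_L$ we write:

\smallskip
\begin{tabular}{ll}
$L'$ & the compositum $LK'$\\
$\breve L$ & the completion of $L^{nr}$, with residue field $\bar k$\\
$R_L,\ \m_L$ & the valuation ring of $\breve L'$ and its maximal ideal\\
$G$, $N_G$ & $\Gal(\breve L'/\breve L)$ and its norm element\\
$W_L,\ \Gamma_L$ & $\Gal(L'^{nr}/L)$ and $W_L/G=\Gal(\bar k/k_L)$\\
$\delta_L$ & the exponent of $\m_L$ in the different of $\breve L'/\breve L$.
\end{tabular}
\smallskip

The uniformisation of $A$ (see \cite[\S1]{BX}) consists of a semiabelian scheme $E$ over $\cO_{K'}$ with a semilinear action of $\Gal(K'/K)$, a lattice $M\subset E(K'^{nr})$, and $W_L$-equivariant isomorphisms $E(\breve L')/M\cong A(\breve L')$. Here $E$ is an extension of an abelian scheme $B$ by a torus $T$ with cocharacter lattice $X$. The valuation identifies $E(\breve L')/E(R_L)$ with $X$, and embeds $M$ in $X$ with finite index. The split toric dimension of $A/L$ is the rank of $M^{W_L}$. The formal group $\hat E$ has a largest multiplicative subgroup $F^m\supseteq\hat T$, and $F=\hat E/F^m$.

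Through the Greenberg functor, groups such as $E(R_L)$, $F(\m_L)$ and $A(\breve L)$ are proalgebraic groups over $\bar k$ in the sense of \cite{Se1}. We also allow extensions of finitely generated groups by these, such as $E(\breve L')$. The functor $\pi_0$ is right exact, $\pi_0(A(\breve L))$ is the N\'eron component group, and $c_{A/L}$ is the order of its $\Gamma_L$-invariants.

\section{Component groups of formal groups}

In this section we define the numbers $s_L$ and prove that they are periodic in arithmetically profinite towers.

\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
Let $H$ be a commutative formal group over $R_L$ with a semilinear action of $G$, and put $H_s=H(\m_L^s)$. Let $\delta\ge\delta_L$ and $s>2\delta$ be integers.

(a) We have $H_s^G\subseteq N_GH_{s-\delta}$, and $H^1(G,H_s)\to H^1(G,H_{s-\delta})$ is zero. The same holds for the groups of formal curves $H(y\m_L^s[[y]])$ in place of $H_s$.

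(b) If $Y$ is a group with $G$-action containing $H_1$ as a closed subgroup, and $n\ge s+\delta$, then
$$
 \pi_0(Y^G)=\pi_0\Bigl(\im\bigl((Y/H_n)^G\to Y/H_s\bigr)\Bigr).
$$
\end{lemma}

\begin{proof}
(a) Choose $\theta\in\m_L^{-\delta}$ of trace $1$. Since $s>2\delta$, the natural map $H_s/H_{s+\delta+1}\to H_{s-\delta}/H_{s+1}$ is the linear map
$$
 \Lie H\otimes\m_L^s/\m_L^{s+\delta+1}\longrightarrow \Lie H\otimes\m_L^{s-\delta}/\m_L^{s+1}.
$$
It equals $\sum_{g\in G}g\theta g^{-1}$, so it is zero on Tate cohomology. Thus an invariant element of $H_s$ is the sum of a norm from $H_{s-\delta}$ and an invariant element of $H_{s+1}$, and similarly for cocycles and coboundaries. Repeat with $s+1,s+2,\ldots$ and pass to the limit. The argument for curves is identical.

(b) By (a), $H_s^G$ lies in the connected subgroup $N_GH_1$ of $Y^G$, so $Y^G$ and its image in $Y/H_s$ have the same $\pi_0$. This image is also that of $(Y/H_n)^G$, because $H^1(G,H_n)\to H^1(G,H_s)$ is zero.
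\end{proof}

\subsection{The group $\Sigma_L$}

\begin{definition}\label{def:sigma}
Put $\Sigma_L=\pi_0\bigl(F(\m_L)^G\bigr)$ and $s_L=|\Sigma_L^{\Gamma_L}|$. By Lemma \ref{lem:trunc}(b), $\Sigma_L$ is the component group of a unipotent algebraic group, so it is a finite $p$-group.
\end{definition}

\begin{lemma}\label{lem:tame}
If the wild inertia group $P$ of $K'/K$ acts trivially on $F_0$, then $\Sigma_L=0$ for every $L$.
\end{lemma}

\begin{proof}
The Tate module of $F$ is a representation of $\Gal(\bar K/K)$ that is crystalline over $K'$, with Hodge--Tate weights $0$ and $1$. As $P$ acts trivially on the Dieudonn\'e module of $F_0$, it is already crystalline over $K'^P$. It therefore comes from a $p$-divisible group $F_1$ over the integers of $K'^P$ \cite[Cor.\ 2.2.6]{Ki}. By Tate's full faithfulness theorem \cite{Ta}, $F$ is the base change of $F_1$, compatibly with the action of $P$. Hence $F(\m_L)^{G\cap P}=F_1(\m_L^{G\cap P})$ is connected. The group $G/(G\cap P)$ has order prime to $p$, so its invariants in this group are norms, and are connected too.
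\end{proof}

\subsection{Arithmetically profinite towers}

\begin{definition}\label{def:apf}
Let $I=\Gal(\bar K/K^{nr})$, with upper ramification groups $I^u$, and let $I_L$ be the subgroup fixing $L$. We call $L_\infty/K$ \emph{arithmetically profinite} if $I^uI_{L_\infty}$ is open in $I$ for every $u$. This is the condition of \cite{Wi} for $L_\infty\breve K/\breve K$, so the residue extension may be infinite. By Sen's theorem \cite{Sen} it holds for subextensions of $p$-adic Lie extensions.
\end{definition}

For the rest of this section $L_\infty/K$ is arithmetically profinite and infinitely ramified. We take $L$ large enough that $G$, as a subgroup of $\Gal(K'/K)$, does not depend on $L$.

\begin{lemma}\label{lem:norms}
There is an integer $\delta$ with $\delta_L\le\delta$ for all $L\subset L_\infty$. For every $n$ there is an $L_0$ with the following property. For all $L\supseteq L_0$ we have $e(L/L_0)=p^j$ for some $j$, and the norm induces a $W_L$-equivariant ring isomorphism
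$$
 R_L/\m_L^n\longrightarrow R_{L_0}/\m_{L_0}^n .
$$
Both rings are algebras over $R_K/\pi'=\bar k$, on which the isomorphism is $x\mapsto x^{p^j}$.
\end{lemma}

\begin{proof}
Choose $u$ such that $I^u$ fixes $K'$. The upper ramification breaks of $\breve L'/\breve L$ are at most
$$
 \psi_{L/K}(u)=\int_0^u[I:I^vI_L]\,dv\le u\,[I:I^uI_{L_\infty}].
$$
Since the degree of $\breve L'/\breve L$ is also bounded, so is $\delta_L$.

Now apply \cite[\S2.2]{Wi} to the arithmetically profinite extension $L_\infty\breve K'/\breve K'$. The first ramification break $i$ of $L_\infty\breve K'/\breve L_0'$ tends to infinity with $L_0$. When $i>0$ each $\breve L'/\breve L_0'$ has $p$-power degree, and the norm $R_L\to R_{L_0}$ is additive modulo elements of valuation at least $(p-1)i/p$. The norm takes a uniformiser to a uniformiser and raises elements of $R_K$ to the power $p^j$. So it suffices to take $L_0$ with $(p-1)i/p\ge n$ and $e(L_0'/K')\ge n$.
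\end{proof}

\begin{theorem}\label{thm:sigma}
For large $L$, the number $s_L$ depends only on $\ord_pe$ modulo $f$.
\end{theorem}

\begin{proof}
Take $\delta$ and $L_0$ from Lemma \ref{lem:norms} with $n=3\delta+1$, and put $s=2\delta+1$. For a formal group $H$ over $k'$ with a semilinear action of $\Gal(K'/K)$, set
$$
 \Sigma_L(H)=\pi_0\Bigl(\im\bigl(H(\m_L/\m_L^n)^G\to H(\m_L/\m_L^s)\bigr)\Bigr).
$$
As $\pi'\in\m_L^n$, Lemma \ref{lem:trunc}(b) gives $\Sigma_L=\Sigma_L(F_0)$. Let $F_0^{(j)}$ be the base change of $F_0$, with its Galois action, along the automorphism $x\mapsto x^{p^j}$ of $k'$. Lemma \ref{lem:norms} gives a $W_L$-equivariant isomorphism
$$
 F_0(\m_L/\m_L^n)\cong F_0^{(j)}(\m_{L_0}/\m_{L_0}^n)
$$
that respects the filtrations. In coordinates it is the $p^j$-th power map, so it preserves identity components of closed subgroups. Hence $\Sigma_L\cong\Sigma_{L_0}(F_0^{(j)})$ as $\Gamma_L$-modules. The right side depends only on $j$ modulo $f$. Finally, the image of $\Gamma_L\subseteq\Gamma_{L_0}$ in the automorphism group of each of these $f$ finite modules is constant for large $L$.
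\end{proof}

\begin{proposition}\label{prop:differential}
Let $\omega$ be a non-zero invariant exterior form on $A/K$ and $\omega_L^\circ$ a N\'eron form over $L$. There are rational numbers $\mu$ and $\mu_j$, $j\in\Z/f\Z$, such that the normalised valuation of $\omega/\omega_L^\circ\in L$ is $\mu e+\mu_{\ord_pe}$ for large $L$.
\end{proposition}

\begin{proof}
Let $\cA$ be the N\'eron model over $\breve L$, let $V=\Lie E\otimes R_L$, and let $V_0\subseteq V$ be the $R_L$-span of $\Lie\cA$. A N\'eron form over $K'$ remains one over $L'$, so we must show that the length of $V/V_0$ depends only on $\ord_pe$ modulo $f$.

By Popescu's theorem $\cO_{\breve L}[[y]]$ is a filtered colimit of smooth $\cO_{\breve L}$-algebras. The N\'eron property therefore identifies the formal curves on $\cA$ with $\hat E(yR_L[[y]])^G$, and $\Lie\cA$ is the set of their derivatives at $y=0$. In particular $\Lie\cA\supseteq N_GV$. If $a_i$ and $b_i$ are dual bases of $R_L$ and $\m_L^{-\delta_L}$ for the trace form, then $x=\sum a_iN_G(b_ix)$ for all $x\in V$. Thus $V_0\supseteq\m_L^\delta V$.

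By Lemma \ref{lem:trunc}(a), the reductions modulo $\m_L^{2\delta+1}$ of invariant curves are the same as those of curves that are invariant modulo $\m_L^{3\delta+1}$. So $V/V_0$ is determined by the special fibre of $\hat E$ and the ring $R_L/\m_L^{3\delta+1}$, with their $G$-actions. We conclude as in Theorem \ref{thm:sigma}.
\end{proof}

\section{Tamagawa numbers of abelian varieties}

We now separate $\Sigma_L$ from the rest of the component group. The rest has a multiplicative part, which is controlled by norm maps, and an \'etale part, which is controlled by restriction maps.

\subsection{A filtration of the component group}\label{ss:filtration}

Throughout this subsection $L_0\subseteq L$ are fields with the same group $G$, so that $\breve L'=\breve L\otimes_{\breve L_0}\breve L_0'$. We write $\res$ for the inclusion $E(\breve L_0')\to E(\breve L')$ and $N$ for the norm in the other direction. Both are $W_L$-equivariant, and $N\circ\res=e(L/L_0)$.

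\begin{notation}
Let $M_1$ be the kernel of $N_G$ on $M$ and let $M_0=M/M_1$. Then $M_1^G=0$, and $M_0$ is a lattice with trivial $G$-action. Put
$$
 Y_L=E(\breve L')/M_1,\qquad Y_L^c=T(\breve L')+\hat E(\m_L),\qquad Y_L^m=T(\breve L')+F^m(\m_L).
$$
The last two are subgroups of $E(\breve L')$, with $E(\breve L')/Y_L^c=B(\bar k)$ and $Y_L^c/Y_L^m=F(\m_L)$. Let
$$
 \Psi_L=\pi_0(Y_L^G),\qquad P_L=\pi_0\bigl((Y_L^m)^G\bigr),
$$
and let $\Psi_L^m\subseteq\Psi_L^c$ be the images of $(Y_L^m)^G$ and $(Y_L^c)^G$ in $\Psi_L$. These groups are finitely generated by Lemma \ref{lem:trunc}(b).
\end{notation}

Since $H^1(G,M_0)=0$, we have $A(\breve L)=Y_L^G/M_0$. The valuation shows that $M_0$ injects into $\Psi_L$, and
\begin{equation}\label{eq:c}
 c_{A/L}=\bigl|(\Psi_L/M_0)^{\Gamma_L}\bigr|.
\end{equation}

\begin{lemma}\label{lem:mult}
The group $H^1(G,Y_L^m)$ and the kernel of $P_L\to\Psi_L$ are finite. The map $N:P_L\to P_{L_0}$ is an isomorphism.
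\end{lemma}

\begin{proof}
Over $R_K$ the group $F^m/\hat T$ is a split formal torus, with a $\Z_p[G]$-lattice $X'$ of cocharacters. So there is an exact sequence
$$
 0\to X\otimes\breve L'^\times\to Y_L^m\to X'\otimes_{\Z_p}(1+\m_L)\to0 .
$$
As $\bar k$ is algebraically closed, $\breve L'^\times$ is a cohomologically trivial $G$-module and field norms are surjective \cite[X.7]{Se2}. Cohomological triviality is preserved by tensoring with a lattice. The $p$-adic completion of $\breve L'^\times$ is also cohomologically trivial, since the completion map has uniquely $p$-divisible kernel and cokernel. It is an extension of $\Z_p$ by $1+\m_L$. Hence $H^1(G,Y_L^m)\cong\hat H^0(G,X')$, which is finite.

The valuation $P_L\to X^G$ has finite kernel by Lemma \ref{lem:trunc}(b), and $X^G$ meets the image of $M_1$ trivially. So $P_L\to\Psi_L$ has finite kernel.

The kernel $V$ of $N:\breve L'^\times\to\breve L_0'^\times$ is cohomologically trivial, and so is its direct factor $V^1=V\cap(1+\m_L)$. The map $N:Y_L^m\to Y_{L_0}^m$ is surjective. Its kernel $Z$ is an extension of $X'\otimes V^1$ by $X\otimes V$, hence cohomologically trivial. So $N$ is surjective on $G$-invariants, with kernel $Z^G=N_GZ$. Now $Z$ has valuation zero, so it lies in the identity component of $Y_L^m$. Therefore $N_GZ$ lies in that of $(Y_L^m)^G$, and $N$ is bijective on $\pi_0$.
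\end{proof}

\begin{lemma}\label{lem:etale}
The groups $\Psi_L/\Psi_L^c$ embed in a finite group that depends on $L$ only through $G$. Under these embeddings $\res$ is the inclusion and $N$ is multiplication by $e(L/L_0)$.
\end{lemma}

\begin{proof}
Let $Q$ be the hypercohomology group $H^0(G,[M_1\to B(\bar k)])$, with $B(\bar k)$ in degree $0$. There are exact sequences
$$
 (Y_L^c)^G\to Y_L^G\to Q,\qquad 0\to B(\bar k)^G\to Q\to H^1(G,M_1).
$$
The subgroup $Q^0=N_GB(\bar k)$ is the identity component of $B(\bar k)^G$, so it has finite index in $Q$. It is the image of the connected subgroup $N_GE(R_L)$ of $Y_L^G$. Hence $\Psi_L/\Psi_L^c$ embeds in $Q/Q^0$. On both $M_1$ and $B(\bar k)$, the map $\res$ is the identity and $N$ is multiplication by $e(L/L_0)$.
\end{proof}

\begin{definition}
We call $L$ \emph{deep} if $3\delta_L<e(L'/K')$.
\end{definition}

\begin{lemma}\label{lem:ll}
(a) The group $\Psi_L^c/\Psi_L^m$ is a $p$-group, and is trivial if $\Sigma_L=0$.

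(b) For deep $L$ there is a $\Gamma_L$-equivariant idempotent $\varepsilon$ of $\Psi_L$ with
$$
 \varepsilon\Psi_L\cong\Sigma_L,\qquad \Psi_L^c=\Psi_L^m\oplus\varepsilon\Psi_L,\qquad \varepsilon\Psi_L^m=\varepsilon M_0=0 .
$$
It commutes with the maps $\res$ and $N$ between deep fields.
\end{lemma}

\begin{proof}
(a) As $H^1(G,Y_L^m)$ is finite, $(Y_L^c)^G/(Y_L^m)^G$ is a closed subgroup of finite index in $F(\m_L)^G$. Its $\pi_0$ is a subgroup of $\Sigma_L$, and it surjects onto $\Psi_L^c/\Psi_L^m$.

(b) Let $\fa=\pi'R_L$, and let $\fb$ be the ideal of elements with valuation greater than $\frac23v(\pi')$. Since $L$ is deep, Lemma \ref{lem:trunc}(b) applies with $\m_L^n=\fa$, $\m_L^s=\fb$ and $\delta=\delta_L$. Both $\res$ and $N$ respect the subgroups $\hat E(\fa)$ and $\hat E(\fb)$.

Over the $\bar k$-algebra $R_L/\fa$, the group $E$ is the base change of its special fibre. The formal group of that fibre is canonically $F_0^m\times F_0$, because $k'$ is perfect. Hence
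$$
 E(R_L/\fa)=E(\bar k)\times F_0^m(\m_L/\fa)\times F_0(\m_L/\fa).
$$
This decomposition is respected by $W_L$, by $\res$ and by $N$. Let $\varepsilon$ be the projection onto the last factor. It kills $T(R_L/\fa)$, so it extends to $E(\breve L')/\hat E(\fa)$ by zero on $T(\breve L')$. It then kills $E(\breve K')=E(R_K)+T(\breve K')$, which contains $M$.

Thus $Y_L/\hat E(\fa)$ and $Y_L^c/\hat E(\fa)$ both have $F_0(\m_L/\fa)=F(\m_L)/F(\fa)$ as a direct factor. In the second group the complement is $Y_L^m/F^m(\fa)$. The same holds modulo $\fb$. Now apply Lemma \ref{lem:trunc}(b) to $Y_L$, $Y_L^c$, $Y_L^m$ and $F(\m_L)$.
\end{proof}

\subsection{Growth in towers}\label{ss:growth}

\begin{theorem}\label{thm:reduction}
Let $L_\infty/K$ be an algebraic extension. The prime-to-$p$ part of $c_{A/L}/(s_Le^r)$ is constant for large $L$. So is its $p$-part, if either $\Sigma_L=0$ for large $L$, or $L$ is deep for large $L$.
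\end{theorem}

\begin{proof}
We only consider $L$ large enough that $G$ is constant and, when treating the $p$-part, that the stated hypothesis holds. Identify the groups $P_L$ by Lemma \ref{lem:mult}. The kernels of $P_L\to\Psi_L^m$ then form a decreasing family of finite groups. By Lemma \ref{lem:etale}, the groups $\Psi_L/\Psi_L^c$ form an increasing family inside a finite group. So there is an $L_0$ such that
$$
 N:\Psi_L^m\to\Psi_{L_0}^m=:\Psi^m\qquad\text{and}\qquad
 \res:\Psi^{et}:=\Psi_{L_0}/\Psi_{L_0}^c\to\Psi_L/\Psi_L^c
$$
are isomorphisms for all $L\supseteq L_0$. The image $\Delta$ of $\Gamma_L$ in $\Aut\Psi_{L_0}$ is finite and cyclic. We take $L$ large enough that it is constant. Then $M_0^\Delta$ has rank $r$.

Fix a prime $\ell$ and tensor all modules with $\Z_\ell$. Put $D_L=\Psi_L$, except that for $\ell=p$ in the deep case we put $D_L=\ker\varepsilon$. By Lemma \ref{lem:ll}, $D_L$ is an extension of $\Psi^{et}$ by $\Psi_L^m$ and contains $M_0$. By \eqref{eq:c}, the $\ell$-part of $c_{A/L}/s_L$ is the order of $(D_L/M_0)^{\Gamma_L}$.

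Suppose first that $\ord_\ell e$ is unbounded. Choose $L_1\supseteq L_0$ such that $e(L_1/L_0)$ kills $\Psi^{et}$. For $L\supseteq L_1$, the norm to $L_0$ maps $D_L$ into $\Psi^m$. Together with the projection to $\Psi^{et}$, it gives a $\Gamma_L$-equivariant isomorphism
$$
 D_L\cong D:=\Psi^m\oplus\Psi^{et}.
$$
If $(\nu,\eta):M_0\to D$ is the resulting embedding for $L_1$, then the one for $L$ is $\iota_L=(e(L/L_1)\nu,\eta)$. Taking cohomology,
$$
 \bigl|(D_L/M_0)^{\Gamma_L}\bigr|=\bigl[D^\Delta:\iota_L(M_0^\Delta)\bigr]\cdot
 \bigl|\ker\bigl(\iota_L:H^1(\Delta,M_0)\to H^1(\Delta,D)\bigr)\bigr| .
$$
As $\Psi^{et}$ is finite, the first factor is a constant times the $\ell$-part of $e^r$. The second is constant once $e(L/L_1)$ is divisible by the $\ell$-part of $|\Delta|$.

If $\ell$ divides neither $|\Delta|$ nor $[\Psi_{L_0}:\Psi_{L_0}^c]$, the same argument works with $L_1=L_0$ and no condition on $\ord_\ell e$. This treats all but finitely many primes at once.

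Finally, suppose that $\ord_\ell e$ is bounded. Choose $L_1\supseteq L_0$ such that $e(L/L_1)$ is prime to $\ell$ for all $L\supseteq L_1$. Then $\res:D_{L_1}\to D_L$ is bijective on the subgroup and on the quotient, so $D_L/M_0\cong D_{L_1}/M_0$. The image of $\Gamma_L$ in the automorphism group of this finite module is constant for large $L$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:periodic} and \ref{thm:towers}]
Parts (i) and (ii) of Theorem \ref{thm:towers} follow from Theorem \ref{thm:reduction} and Lemma \ref{lem:tame}. In a deeply ramified extension $\delta_L/e(L'/K')$ tends to $0$ \cite[\S2]{CG}, so large $L$ are deep, and (iii) follows.

Now let $L_\infty/K$ be arithmetically profinite. If $e$ is bounded, then $c_{A/L}$ is constant for large $L$, because N\'eron models commute with unramified base change. Otherwise large $L$ are deep, since $\delta_L$ is bounded by Lemma \ref{lem:norms}. So $c_{A/L}=Cs_Le^r$, and Theorem \ref{thm:sigma} applies. The last assertion of Theorem \ref{thm:periodic} is trivial for $f=1$, and is Example \ref{ex:period} for $f\ge2$.
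\end{proof}

\subsection{The exact formula}\label{ss:exact}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Choose $K'$ with $K'^{nr}=K_A$. The fields $K$ and $L$ then have the same residue field $k$, and the same groups $G$, $W=W_K$ and $\Gamma=\Gamma_K$. We construct the $\ell$-part $\B_\ell$ of $\B$, and prove the $\ell$-part of the formula, for each prime $\ell$.

\smallskip
\noindent\textbf{Case 1: $\ell\nmid|G|$.}
Embed $M$ in $X$ by the valuation of $K'$. The component group over $L'$ is $X/eM$. Restriction and norm identify the $\ell$-part of the component group over $L$ with that of $X^G/eM^G$. Betts and Dokchitser \cite[\S1.1]{BD} attach to $\Gamma$-lattices $\Lambda'\subseteq\Lambda$ of the same rank a finite group $\B_{\Lambda,\Lambda'}$ with
$$
 |(\Lambda/e\Lambda')^\Gamma|=|\B_{\Lambda,\Lambda'}[e]|\cdot|(\Lambda/\Lambda')^\Gamma|\cdot e^{\operatorname{rk}\Lambda^\Gamma}.
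$$
It has a perfect antisymmetric pairing if $\Lambda$ and $\Lambda'$ are dual under an invariant symmetric form. Let $\B_\ell$ be its $\ell$-part for $\Lambda=X^G$ and $\Lambda'=M^G$. If $A$ is principally polarised, take for $\Lambda$ instead the dual of $M^G$ under the monodromy pairing; this agrees with $X^G$ at $\ell$.

\smallskip
\noindent\textbf{Case 2: $\ell\ne p$ divides $|G|$.}
The unique extension of $K^{nr}$ of degree $\ell$ lies in $K_A$, so $\ell\nmid e$. By Lemmas \ref{lem:mult}, \ref{lem:etale} and \ref{lem:ll}(a), the map $\res:\Psi_K\otimes\Z_\ell\to\Psi_L\otimes\Z_\ell$ is surjective. It is injective since $N\circ\res=e$. So we may take $\B_\ell=0$.

\smallskip
\noindent\textbf{Case 3: $\ell=p$ divides $|G|$.}
Here $A$ is potentially ordinary, so $Y_L^m=Y_L^c$. Let $J$ be the identity component of $(Y_L^m)^G$, and put $Y(L)=(Y_L^m)^W$. The quotient of the identity component of $A(\breve L)$ by $J$ is an abelian variety isogenous to $N_GB_{\bar k}$. So its number $b$ of $k$-points does not depend on $L$. By Lang's theorem,
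$$
 b\cdot c_{A/L}=[A(L):J(k)]=[A(L):\im Y(L)]\cdot[P_L^\Gamma:M_2],
$$
where $M_2=M\cap Y(L)=\ker(M^W\to B(\bar k))$ has rank $r$. Under $N:P_L\cong P_K$, the map $M_2\to P_L$ is $e$ times the map $M_2\to P_K$. Hence $[P_L^\Gamma:M_2]=e^r[P_K^\Gamma:M_2]$.

It remains to compute the $p$-part of $[A(L):\im Y(L)]$. Let $U=T_pA$, $U^+=T_p\hat E$ and $U^-=U/U^+$. The Galois actions on $U^-$ and $U^+(-1)$ factor through $W$. The group $T(\bar K)+\hat E(\m_{\bar K})$ is $p$-divisible with Tate module $U^+$. So Kummer theory embeds the $p$-adic completions of $Y(L)$ and $A(L)$ as saturated submodules of $H^1(L,U^+)$ and $H^1(L,U)$.

By local duality $H^2(L,U^+)$ is the module of coinvariants $U^+(-1)_W$. It has rank $r$, since no eigenvalue of Frobenius on $X'$ is a root of unity. The Euler characteristic formula now shows that $H^1(L,U^+)$ has rank $[L:\Q_p]\dim A+r$. This is also the rank of the completion of $Y(L)$, so the two are equal. It follows that the $p$-part of $A(L)/\im Y(L)$ is the torsion subgroup of $H^1(L,U)/\im H^1(L,U^+)$. This is the kernel of the connecting map
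$$
 \partial_L:H^1(L,U^-)_{\rm tors}\to H^2(L,U^+).
$$
The source is the quotient of $(U^-\otimes\Q_p/\Z_p)^W$ by its divisible part, so restriction identifies it with the source of $\partial_K$. Corestriction identifies the two targets. Under these identifications $\partial_L=e\,\partial_K$. Thus, with $\B_p=\im\partial_K$, we have $|\ker\partial_L|=|\ker\partial_K|\cdot|\B_p[e]|$, as required.

Suppose that $A$ is principally polarised. Then $U^+=\Hom(U^-,\Z_p(1))$. A Lagrangian complement to $U^+$ shows that the class of the extension $U$,
$$
 \kappa\in H^1\bigl(K,\Hom(U^-\otimes U^-,\Z_p(1))\bigr),
$$
is symmetric. Local duality pairs $H^2(K,U^+)_{\rm tors}$ perfectly with $H^1(K,U^-)_{\rm tors}$. So $\partial_K$ defines a bilinear form on the latter group with left kernel $\ker\partial_K$. Write two of its elements as Bockstein images $\beta x$ and $\beta y$, with $x,y\in H^0(K,U^-/p^n)$. Up to a fixed sign, the value of the form is $\kappa\cup\beta x\cup y\in H^2(K,\mu_{p^n})$. The Bockstein map vanishes on $H^1(K,\mu_{p^n})$ by Kummer theory, and on $\kappa$ because $\kappa$ is integral. Hence
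$$
 0=\beta(\kappa\cup x\cup y)=-\kappa\cup\beta x\cup y-\kappa\cup x\cup\beta y .
$$
The form is therefore antisymmetric, and induces a perfect pairing on $\B_p$.

\smallskip
Finally, if $\B$ has a perfect antisymmetric pairing, then up to squares $|\B[e]|$ is $1$ for odd $e$ and $|\B|$ for even $e$ \cite[\S2.4]{BD}.
\end{proof}

\section{Examples}

One family of curves shows that the period in Theorem \ref{thm:periodic} is sharp, and that the hypotheses on the tower and on $F_0$ cannot be omitted.

\subsection{The curves $y^p=x^d+w$}

Let $L$ contain a primitive $p$-th root of unity $\zeta$, let $v$ be its normalised valuation, and put $\lambda=\zeta-1$. Let $w$ be a unit such that $L(w^{1/p})/L$ is ramified, with ramification break $m$. We use two standard facts. First, there is a unit $z\in L$ with
$$
 v(w-z^p)=h:=p\,v(\lambda)-m,
$$
and $p\nmid h$; every $m$ prime to $p$ with $0<m<p\,v(\lambda)$ occurs. Second, let $L_1/L$ be ramified and cyclic of degree $p$ with break $b\ne m$. By Herbrand's theorem, $L_1(w^{1/p})/L_1$ has break $m$ if $b>m$, and break $b+p(m-b)$ if $b<m$.

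\begin{lemma}\label{lem:curve}
Let $d>1$ be prime to $p$, let $A$ be the Jacobian of $y^p=x^d+w$, and put $t=\gcd(d,h)$. The component group of $A/L$ has order $p^{t-1}$. There is an $a\in k_L^\times$ such that $\Gamma_L$ acts on it through its action on the roots of $x^t=a$.

If $w\equiv1$ modulo the maximal ideal, then over $L(w^{1/p},\lambda^{1/d})$ the curve has good reduction, with special fibre $y^p-y=x^d$.
\end{lemma}

\begin{proof}
Replace $y$ by $y+z$. The Newton polygon is the triangle with vertices $(0,0)$, $(d,0)$, $(0,p)$, where the coefficients have valuations $h,0,0$. For $0<i<p$ the coefficient of $y^i$ has valuation $(p-1)v(\lambda)>h(p-i)/p$. So the lower convex hull has one face, and only the vertices contribute to it. The face has denominator $pd/t$, and its reduction is a smooth rational curve. The horizontal edge has denominator $d/t$ and reduction of the form $x^t=a$. The other two edges have denominators $p$ and $1$ and linear reductions.

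By \cite[Thm.\ 1.1]{Do}, the curve has a regular model with normal crossings whose special fibre is a star of rational curves. The centre has multiplicity $pd/t$. There are $t$ chains, indexed by the roots of $x^t=a$, that end in multiplicity $d/t$. There is one chain that ends in multiplicity $p$, which is empty if $t=d$, and one that ends in multiplicity $1$. For such a tree the component group has order $\prod m_i^{d_i-2}$, where $m_i$ and $d_i$ are the multiplicities and valencies \cite[\S9.6]{BLR}. This product is
$$
 (pd/t)^{-2}\cdot p^t\cdot(d/t)\cdot(pd/t)=p^{t-1}.
$$
Galois acts through its action on the components. For the last statement, substitute $w^{1/p}(1+\lambda y)$ for $y$ and $(w\lambda^p)^{1/d}x$ for $x$ in the original equation.
\end{proof}

\begin{example}[Every period occurs]\label{ex:period}
Let $f\ge2$ and $d=(p^f-1)/(p-1)$. For $n\ge2$ let $K_n$ be the unramified extension of degree $f$ of $\Q_p(\mu_{p^n})$. Take $K=K_2$ and $w=1+(\zeta_{p^2}-1)^{p^2-1}$, and let $A$ be as in Lemma \ref{lem:curve}. It has good reduction over $K'=K(w^{1/p},\lambda^{1/d})$. This is a totally ramified Galois extension of $K$, so $K'/\Q_p$ has residue degree $f$.

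Over $\Q_p(\mu_{p^2})$ we have $m=1$. The extension $\Q_p(\mu_{p^{n+1}})/\Q_p(\mu_{p^n})$ has break $p^n-1>1$, so $m=1$ and $h=p^n-1$ over $\Q_p(\mu_{p^n})$. That field has residue field $\F_p$, and $x^d-a$ splits over $\F_{p^f}$ for each $a\in\F_p^\times$. Hence
$$
 c_{A/K_n}=p^{\gcd(d,\,p^n-1)-1}.
$$
This equals $p^{d-1}$ if and only if $f\mid n$, since $d\mid p^f-1$ and $d>p^{f-1}$. So the least period is $f$. The fields $K_n$ are linearly disjoint from $K_A$, and $c_{A/K_n}$ is not monotonic, so the formula of Theorem \ref{thm:exact} fails for $A$.
\end{example}

\begin{example}[Every pattern occurs in a general tower]\label{ex:arbitrary}
Let $d$ be a prime that does not divide $p(p-1)$. Take $L_0=\Q_p(\mu_{p^n})$ with $p^n-1>2d$, and $w=\zeta_{p^n}$, so that $m=p^n-1$. Given $L_i$, let $L_{i+1}/L_i$ be ramified and cyclic of degree $p$ with break $b\le2d$. Such $b$ can be found in every class modulo $d$. This step increases $m$ and replaces $h$ by $ph+(p-1)b$, so we may decide freely whether $d\mid h$ over $L_{i+1}$.

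All the $L_i$ have residue field $\F_p$. Make one unramified base change that splits the polynomials $x^d-a$ for $a\in\F_p^\times$. We obtain a fixed abelian variety for which every sequence with values in $\{1,p^{d-1}\}$ is the sequence of Tamagawa numbers, from the first layer on, in some totally ramified tower with steps of degree $p$.
\end{example}

\subsection{Elliptic curves}

\begin{proposition}\label{prop:elliptic}
Let $A/K$ be an elliptic curve. The ratio $c_{A/L}/e^r$ is eventually constant in every tower if and only if wild inertia acts trivially on $F_0$.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{thm:towers}(ii). Suppose that the action is non-trivial. Then $A$ is potentially supersingular and $p$ is $2$ or $3$; put $d=5-p$. We are free to enlarge $K$. So we may assume that $K$ contains $\zeta$ and $\lambda^{1/d}$, that $K'=K(w^{1/p})$ is ramified of degree $p$, and that $\Gal(K'/K)$ acts faithfully on the special fibre.

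If $L(w^{1/p})/L$ has break $m>1$, choose a unit $u\equiv1$ in $L$ that gives break $1$. Over $L((wu)^{1/p})$, the element $w$ equals $u^{-1}$ up to $p$-th powers, and the break becomes $1$. If the break is $1$, a totally ramified extension of degree $d$ changes it to $d$. We may therefore assume that $w\equiv1$ is a unit, and construct a tower in which $m$ is alternately $1$ and $d$. In this tower $\delta_L=(m+1)(p-1)$ is bounded, so large $L$ are deep.

Let $A_1$ be the elliptic curve $y^p=x^d+w$. Here $h\equiv-m\bmod d$. After inserting unramified steps in the tower, Lemma \ref{lem:curve} shows that $c_{A_1/L}$ takes both values $1$ and $p^{d-1}$ infinitely often. By Theorem \ref{thm:reduction}, the numbers $s_L$ for $A_1$ do not stabilise.

There is only one supersingular elliptic curve over $\bar k$, and its automorphisms of order $p$ are conjugate. So, after an unramified extension of $K$, the special fibres of $A$ and $A_1$ over $K'$ are equivariantly isomorphic. By Lemma \ref{lem:trunc}(b) the two curves have the same $s_L$ for deep $L$. Theorem \ref{thm:reduction} now shows that $c_{A/L}$ does not stabilise, while $r=0$.
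\end{proof}

\end{document}
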